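\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\vv}{\mathsf v}
\newcommand{\qq}{\mathfrak q}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[A log gas in a potential of arbitrary strength and sign]{Uniform asymptotics of a log gas in the bulk scaling limit for an external potential of arbitrary strength and sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the large $s$ behavior of the sine kernel determinant $\det(I-\gamma K_s)$, $\gamma=1-e^{-2v}$, with relative error $\Oh(s^{-1})$ uniformly for $-\infty<v\leq+\infty$. For $0<v\leq(1-\delta)s$, Bothner, Deift, Its and Krasovsky proved a theta function formula with an unevaluated integral and error $\Oh(s^{-1/4}\ln s)$. We evaluate the integral, obtain the optimal error, and extend the formula to all negative $v$. A second formula covers $v\geq\delta s$, including the transition at $v\approx s$. Both follow from asymptotics for the eigenvalues of $K_s$ which are uniform over the whole spectrum.
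\end{abstract}
\maketitle

\section{Introduction and statement of results}

For $s>0$, denote by $1>\lambda_0>\lambda_1>\dots>0$ the eigenvalues of the operator $K_s$ on $L^2(-1,1)$ with kernel $\frac{\sin s(x-x')}{\pi(x-x')}$, and put
\[
D(s,v)=\det(I-\gamma K_s),\qquad \gamma=1-e^{-2v},\qquad -\infty<v\leq+\infty .
\]
If $p_n(s)$ is the probability that the sine process has $n$ points in $(-\frac s\pi,\frac s\pi)$, then
\begin{equation}\label{prod}
D(s,v)=\sum_{n\geq0}p_n(s)e^{-2nv}=\prod_{n\geq0}\frac{1+e^{2(v_n-v)}}{1+e^{2v_n}},\qquad v_n=\frac12\ln\frac{\lambda_n}{1-\lambda_n}.
\end{equation}
Thus $D$ is the partition function of Dyson's log gas \cite{Dy} in a step potential of height $2v$. The potential repels the particles if $v>0$ and attracts them if $v<0$.

Two limits are classical. For $v=\infty$, by \cite{Kr,E,DIKZ},
\begin{equation}\label{DW}
p_0(s)=\det(I-K_s)=2^{\frac1{12}}e^{3\zeta'(-1)}s^{-\frac14}e^{-\frac{s^2}2}\big(1+\Oh(s^{-1})\big).
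\end{equation}
For fixed finite $v$, by \cite{BW,BB}, and with $G$ the Barnes function,
\begin{equation}\label{BW}
D(s,v)\sim e^{-\frac{4vs}\pi}(4s)^{\frac{2v^2}{\pi^2}}b^2(v),\qquad b(v)=G\Big(1+\frac{iv}\pi\Big)G\Big(1-\frac{iv}\pi\Big).
\end{equation}
The transition between them involves elliptic integrals. For $z>0$ let
\begin{equation}\label{kn}
\kappa(z)=\int_0^\infty\bigg(1-\sqrt{\frac{t^2+z}{t^2+1}}\bigg)\d t,\qquad
\nu(z)=\frac2\pi\int_0^{\min(1,\sqrt z)}\sqrt{\frac{z-t^2}{1-t^2}}\,\d t,
\end{equation}
and, writing derivatives as subscripts,
\begin{equation}\label{kK}
k=-2\kappa_z,\qquad K=\pi\nu_z,\qquad \sigma=\frac{2K}k,\qquad \mu=\frac{5z-1}{24z(1-z)k}.
\end{equation}
The function $\kappa$ decreases from $1$ to $-\infty$ and $\nu$ increases from $0$ to $\infty$, with $\kappa(1)=0$ and $\nu(1)=\frac2\pi$. So we may use $\kappa$ or $y=\nu$ as the variable in place of $z$. \emph{When $v<s$ is given, $z$ is fixed by $\kappa(z)=v/s$. A hat, as in $\hat z(y)$ or $\hat\kappa(y)$, means evaluation at the point where $\nu(z)=y$.} The parameters $a,V,\tau$ of \cite{BDIK1} are $\sqrt z,-\nu,i\sigma$. Finally, let $\theta_3(x|\tau)=\sum_{j\in\mathbb Z}e^{i\pi\tau j^2+2\pi ijx}$ and
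\[
A(v)=2\ln b(v)-\frac{v^2}{\pi^2}\Big(3+2\ln\frac\pi{|v|}\Big).
\]

Following heuristic work of Dyson \cite{Dy}, Bothner, Deift, Its and Krasovsky \cite[Theorem 1.4]{BDIK1} proved that for $0<v\leq(1-\delta)s$,
\begin{equation}\label{old}
\ln D(s,v)=-\frac{s^2}2(1-z)-vs\nu+\ln\theta_3(s\nu|i\sigma)+A(v)+\mathcal M(s,v)+\Oh(s^{-\frac14}\ln s),
\end{equation}
where $\mathcal M$ is a bounded integral of a combination of theta functions. In \cite{BDIK2} they extended \eqref{BW} to $0\leq v=o(s^{1/3})$ and showed that $\mathcal M=\int_0^{v/s}a_0(u)\frac{\d u}u+\Oh(s^{-1})$, where $a_0$ is an average of that combination. Their review \cite{BDIK3} announces formulae with error $o(1)$ on both sides of the curve $v=s-\frac14(\ln s)^{4/3}$. The proofs are deferred there, and $\mathcal M$ is evaluated only in the limits $v/s\to0,1$. For negative $v$, Azimifard \cite{Az} recently extended \eqref{BW} to $|v|=\Oh(\ln s)$. On the scale $s^2$, a large deviation principle for the number of points is due to Holcomb and Valk\'o \cite{HV}.

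Our main result is as follows.

\begin{theo}\label{T1}
There are absolute constants $s_0,C$ such that, for all $v\in(-\infty,s)\setminus\{0\}$ with $\min\{s,s\nu\}\geq s_0$,
\begin{equation}\label{main}
\ln D(s,v)=-\frac{s^2}2(1-z)-vs\nu+\ln\theta_3(s\nu|i\sigma)+A(v)+\ln B+J(s,v),
\end{equation}
where
\begin{equation}\label{B}
B=\Big(\frac\pi{2k}\Big)^{\frac12}z^{-\frac1{12}}\Big(\frac{4\kappa}{\pi(1-z)}\Big)^{\frac13},\qquad\quad
|J(s,v)|\leq\frac C{\min\{s,s\nu\}}.
\end{equation}
In particular, for fixed $\delta>0$, $J=\Oh(s^{-1})$ uniformly for $-\infty<v\leq(1-\delta)s$. This order is optimal: $\liminf_{s\to\infty}s\sup_{v/s\in I}|J(s,v)|>0$ for every compact interval $I\subset(0,1)$ of positive length.
\end{theo}

Near the diagonal $v=s$, the bound in \eqref{B} tends to zero exactly when $(s-v)/\ln s\to\infty$. Our second result loses no accuracy there. Put $y_\delta=\frac2\pi(1-\delta)$, $\mathcal P_0=1$, and for $1\leq n<\frac{2s}\pi$, with $y=n/s$,
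\begin{equation}\label{Pn}
\mathcal P_n=\frac{G(n+1)\,e^{\frac34n^2}}{(2\pi)^{\frac n2}\,n^{\frac12n^2}}\Big(\frac{2y}{\hat z}\Big)^{\frac1{12}}(1-\hat z)^{-\frac13}\Big(\frac\pi{2\hat K}\Big)^{\frac12}\exp\Big[\frac{s^2\hat z}2+ns\hat\kappa\Big].
\end{equation}

\begin{theo}\label{T2}
Fix $\delta\in(0,1)$. As $s\to\infty$, uniformly in the stated ranges,
\begin{align}
p_n(s)&=p_0(s)\,\mathcal P_n\,\big(1+\Oh(s^{-2})\big),&&0\leq n\leq y_\delta s,\label{T2a}\\
D(s,v)&=p_0(s)\Big(\sum_{0\leq n\leq y_\delta s}\mathcal P_ne^{-2nv}\Big)\big(1+\Oh(s^{-2})\big),&&\delta s\leq v\leq+\infty.\label{T2b}
\end{align}
\end{theo}

Together with \eqref{DW}, the two theorems give $D(s,v)$ with relative error $\Oh(s^{-1})$ uniformly for $-\infty<\gamma\leq1$. For fixed $n$, the asymptotics of $p_n/p_0$ go back to \cite{BTW}. For $n$ proportional to $s$, the leading exponent was predicted in \cite{Dy,FS}; compare \cite{HV}.

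\begin{rem}
Comparison with \eqref{old} gives $\int_0^\kappa a_0(u)\frac{\d u}u=\ln B=\frac{\kappa^3}{48\pi^3}+\Oh(\kappa^4)$. So the conjecture $a_0\equiv0$ of \cite{BDIK2} is false, as the behavior for $\kappa\uparrow1$ announced in \cite{BDIK3} already indicated.
\end{rem}

We deduce both theorems from a description of the entire spectrum of $K_s$. Let
\begin{equation}\label{Phi}
\Phi(s,v)=s\nu+\frac2\pi\Big[\arg\Gamma\Big(\frac12+\frac{iv}\pi\Big)-\frac v\pi\ln\frac{|v|}{\pi e}\Big]+\frac\mu s-\frac1{12v},
\end{equation}
where the argument is continuous and vanishes at $v=0$. We shall see that $\Phi$ is analytic at $v=0$.

\begin{theo}\label{T3}
Fix $\delta\in(0,1)$ and write $m=n+\frac12$. As $s\to\infty$, uniformly in $n\geq0$:

\textup{(i)} if $v_n\leq(1-\delta)s$, then $\Phi(s,v_n)=m+\Oh\big(s^{-1}(s+|v_n|)^{-2}\big)$;

\textup{(ii)} if $y=m/s\leq y_\delta$, then
\begin{equation}\label{vn}
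v_n=s\hat\kappa(y)+\frac12\ln\frac{n!\,e^m}{\sqrt{2\pi}\,m^m}+\frac{r_2(y)}s+\Oh(s^{-3}),\qquad r_2(y)=\frac1{48y}+\frac{\pi\hat\mu(y)}{\hat\sigma(y)}.
\end{equation}
The function $r_2$ is analytic on $[0,\frac2\pi)$.
\end{theo}

For fixed $n$, Fuchs \cite{Fu} proved that
\begin{equation}\label{Fuchs}
1-\lambda_n\sim\frac{\sqrt\pi}{n!}2^{3n+2}s^{n+\frac12}e^{-2s},\qquad s\to\infty,
\end{equation}
and we use this to fix a constant of integration. Bounded $v_n$ were treated to leading order in \cite{LW}. Bonami and Karoui \cite{BK} found $\ln\lambda_n$ up to $\Oh(\ln n)$ for $n\geq2s/\pi$, and Kulikov \cite{Ku} found the order of magnitude of $\ln(1-\lambda_n)$ before the plunge region.

Unlike \cite{BDIK1}, we do not use nonlinear steepest descent. We return to the strategy of des Cloizeaux and Mehta \cite{dCM1,dCM2}. Like Slepian \cite{Sl}, they studied the $\lambda_n$ by formal asymptotic analysis of the prolate spheroidal equation, and they then summed over $n$. The difficulty is to control the errors when the turning points meet each other or the singular points. We avoid it by means of the exact identity \eqref{bracket}, which lets us transport the expansions in $s$ from $s=\infty$. Integration in $s$ is also the device of \cite{Fu,BK}. The identity is an instance of the known principle that monodromy maps are symplectic, cf.\ \cite{FN}; we prove it directly.

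The paper is organized as follows. Section \ref{S2} contains the exact identities, and Section \ref{S3} the proof of Theorem \ref{T3}. In Section \ref{S4} we sum over the spectrum and obtain Theorem \ref{T1} for $v\leq s/2$. Section \ref{S5} proves Theorem \ref{T2} and the rest of Theorem \ref{T1}. Appendix \ref{app} lists the formulae for elliptic integrals which we need. In all estimates $s$ is large. Unless stated otherwise, $c,C>0$ and implied constants depend only on the fixed parameters $\delta,\epsilon$.

\section{Spectral analysis - preliminary steps}\label{S2}

Consider, for $\chi\geq0$, the prolate spheroidal equation
\begin{equation}\label{ode}
(pg')'+qg=0,\qquad p=x^2-1,\quad q=s^2x^2-\chi,
\end{equation}
with Wronskian $W[g_1,g_2]=p(g_1g_2'-g_1'g_2)$. By \cite{SP}, it has a nonzero solution bounded on $(-1,1)$ exactly when $\chi$ is one of the numbers $0<\chi_0(s)<\chi_1(s)<\dots$, which are continuous in $s$ and tend to infinity. The solution $\psi_n$ for $\chi=\chi_n$ is entire, has parity $(-1)^n$, and satisfies
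\begin{equation}\label{SP}
\int_{-1}^1e^{isxt}\psi_n(t)\,\d t=i^n\sqrt{2\pi\lambda_n/s}\;\psi_n(x).
\end{equation}

\subsection{Connection coefficients}
Let $\phi$ be the solution of \eqref{ode} which is analytic at $1$ with $\phi(1)=1$. Let $f$ be the solution in the plane cut along $(-\infty,-1]\cup[1,\infty)$ with
\begin{equation}\label{f}
f(x)=\frac ixe^{isx}\big(1+\Oh(x^{-1})\big),\qquad x\to\infty,\quad0\leq\arg x\leq\pi .
\end{equation}
On $(1,\infty)$ we take its boundary values from above. By the theory of irregular singular points \cite[Ch.~7]{Ol}, $f$ is analytic in $s$ and entire in $\chi$, and \eqref{f} may be differentiated in $x,s,\chi$.

The function $F(t)=f(it)$ is real and solves $((1+t^2)F')'=(s^2t^2+\chi)F$. Hence $(1+t^2)FF'$ is strictly increasing. It tends to $0$ at $+\infty$, so $F>0>F'$ on $\mathbb R$. Define
\[
\Delta=e^{-2\vv}=-\frac{F(0)F'(0)}s,\qquad\alpha=\frac12W[\phi,f],\qquad S=\sqrt{\frac{2\pi}s}\,\alpha=|S|\,e^{\frac{i\pi}2(N-\frac32)}.
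\]
These are functions of $(s,\chi)$.

\begin{prop}\label{P1}
We have $|S|^2=1+\Delta$ and
\begin{equation}\label{der}
s\Delta_\chi=\int_0^\infty F(t)F(-t)\,\d t>0,\qquad|S|^2N_\chi=\int_1^\infty\phi^2\,\d x>0 .
\end{equation}
Moreover, for a suitable continuous branch of $N$, which we fix from now on,
\begin{equation}\label{quant}
\vv(s,\chi_n)=v_n,\qquad N(s,\chi_n)=n+\tfrac12,\qquad|N(s,0)|<\tfrac12 .
\end{equation}
\end{prop}

\begin{proof}
Near $x=1$ there is a real solution $\phi_2$ such that $\phi_2-\phi\ln|x-1|$ is analytic, and $W[\phi,\phi_2]=2$. Thus $f=\alpha\phi_2+\beta\phi$ for $x>1$ and $f=\alpha\phi_2+(\beta+i\pi\alpha)\phi$ for $x<1$, with some $\beta$. By \eqref{f}, $W[f,\bar f]=-2is$ on $(1,\infty)$. Therefore $W[f,\bar f]=-2is+4\pi i|\alpha|^2$ on $(-1,1)$. At $x=0$ this Wronskian equals $2is\Delta$, which gives $|S|^2=1+\Delta$. On $(1,\infty)$ we also obtain
\begin{equation}\label{phi}
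\phi=\frac is(\bar\alpha f-\alpha\bar f)=-\frac{\bar\alpha e^{isx}+\alpha e^{-isx}}{sx}+\Oh(x^{-2}).
\end{equation}

Put $\check F(t)=F(-t)$. The function $(1+t^2)(F_\chi\check F'-F_\chi'\check F)$ has derivative $-F\check F$, vanishes at $+\infty$, and equals $s\Delta_\chi$ at $0$. Similarly, $W[\phi,\phi_\chi]$ has derivative $\phi^2$, vanishes at $1$, and by \eqref{phi} tends to $\frac4s\Im(\bar\alpha\alpha_\chi)=|S|^2N_\chi$ at $+\infty$. This proves \eqref{der}.

For $\chi=\chi_n$ we have $\phi=\psi_n/\psi_n(1)$. Integrating by parts in \eqref{SP} and comparing with \eqref{phi}, we find $S=i^{n-1}\lambda_n^{-1/2}$. So $\vv=v_n$ and $N\equiv n+\frac12\pmod4$. Choose the branch with $N(s,\chi_0)=\frac12$. Conversely, if $N\in\mathbb Z+\frac12$, then $\alpha$ is real or imaginary. On $(-1,1)$, $\Re f$ and $\Im f$ are nonzero solutions, even and odd respectively, and one of them is then bounded. Thus the strictly increasing function $N(s,\cdot)$ lies in $\mathbb Z+\frac12$ exactly at the points $\chi_n$, and \eqref{quant} follows.
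\end{proof}

\subsection{A differential identity}
We use the classical third order operator which annihilates products of solutions of \eqref{ode}. For a function $h$, put
\[
\mathcal Lh=(p(ph')')'+4pqh'+2(pq)'h,\qquad T_hg=hpg'-\tfrac12ph'g .
\]
Direct differentiation shows that, for solutions $g,g_1,g_2$ of \eqref{ode},
\begin{equation}\label{T}
\mathcal L(g_1g_2)=0,\qquad(p(T_hg)')'+qT_hg=-\tfrac12(\mathcal Lh)g,\qquad W[T_hg_1,g_2]+W[g_1,T_hg_2]=0 .
\end{equation}

\begin{prop}\label{P2}
For all $s>0$ and $\chi\geq0$,
\begin{equation}\label{bracket}
N_\chi\vv_s-N_s\vv_\chi=\frac1{2s}.
\end{equation}
\end{prop}

\begin{proof}
Fix $(s,\chi)$ and let $w(x)=f(x)f(-x)$. In the sectors $\frac\pi6\leq|\arg x|\leq\frac{5\pi}6$ this even function is the product of a recessive and a dominant solution. Since $(1+t^2)(F\check F'-F'\check F)=2s\Delta$, we have $w=-\Delta x^{-2}+\Oh(x^{-3})$ there. Define
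\[
h(x)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{w(\xi)\,\d\xi}{x-\xi},\qquad\Re x>0 .
\]
By the Plemelj formula, $h$ continues analytically to $\Re x>-1$, and $h(x)+h(-x)=w(x)$ for $|\Re x|<1$.

Write $w=\frac\Delta{1-\xi^2}+\tilde w$. The first term contributes $\frac\Delta{2(1+x)}$ to $h$. For $\tilde w=\Oh(\xi^{-3})$ use $\frac1{x-\xi}=\frac1x+\frac\xi{x^2}+\frac{\xi^2}{x^2(x-\xi)}$. The middle term integrates to zero by parity, and in the last term we turn the half-lines to $\arg\xi=\pm\frac{3\pi}4$. With \eqref{der}, this gives
\begin{equation}\label{h}
h(x)=\frac{h_1}x-\frac\Delta{2x^2}+\Oh\Big(\frac{\ln|x|}{|x|^3}\Big),\quad|\arg x|\leq\frac{2\pi}3,\qquad h_1=\frac1{2\pi}\int_{\mathbb R}F\check F\,\d t=\frac{s\Delta_\chi}\pi .
\end{equation}
By Cauchy's estimates, \eqref{h} may be differentiated for $\Re x\geq0$.

Since $\mathcal Lw=0$ and $\mathcal L$ reverses parity, $\mathcal Lh$ extends to an even entire function. By \eqref{h} and Liouville's theorem, $\mathcal Lh=4s^2h_1x^2-2h_0$ with a real constant $h_0$. Let $X=sh_1\partial_s+h_0\partial_\chi$, a derivative at our fixed point. Then $Xq=\frac12\mathcal Lh$, so by \eqref{T} both $X\phi-T_h\phi$ and $Xf-T_hf$ solve \eqref{ode}. The first is analytic at $1$ and vanishes there, so it is zero. As $x\to i\infty$, \eqref{f} and \eqref{h} give
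\[
\frac{Xf}f=ish_1x+o(1),\qquad\frac{T_hf}f=ish_1x-\frac12(h_1+is\Delta)+o(1).
\]
Hence $Xf=T_hf+\frac12(h_1+is\Delta)f$. The last identity in \eqref{T} now yields $X\alpha=\frac12(h_1+is\Delta)\alpha$, that is, $X\ln S=\frac i2s\Delta$. So $X\vv=0$ and $XN=s\Delta/\pi$. Eliminating $h_0$ from these two equations gives $sh_1(N_s\vv_\chi-N_\chi\vv_s)=s\Delta\vv_\chi/\pi=-h_1/2$, which is \eqref{bracket}.
\end{proof}

\section{Spectral analysis - proof of Theorem \ref{T3}}\label{S3}

\subsection{Expansion on the imaginary axis}
Equation \eqref{ode} has no turning points on the imaginary axis, so $\vv$ has a regular expansion.

\begin{prop}\label{P3}
Fix $\epsilon>0$. The function $\vv(s,s^2z)$ is analytic for $\Re z\geq\epsilon$, and there
\begin{equation}\label{wkb}
\vv(s,s^2z)=s\kappa(z)+\frac{\kappa_1(z)}s+\Oh\Big(\frac{\ln(2+|z|)}{s^3|z|^{3/2}}\Big),\qquad\kappa_1=-\frac k3-\frac{5z-1}{12}k_z=k\Big(\kappa\mu-\frac13\Big).
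\end{equation}
\end{prop}

\begin{proof}
The function $g(u)=\sqrt{\cosh u}\,F(\sinh u)$ satisfies
\[
g''=(s^2Q+r)g,\qquad Q=\sinh^2u+z,\quad r=\tfrac14(1+\sech^2u).
\]
For real $u$ we have $|Q|\asymp\sinh^2u+|z|$, $Q^{(j)}=\Oh(Q)$ and $|\arg Q|<\frac\pi2$. Put
\[
P=s\sqrt Q+\frac{P_1}s,\quad P_1=\frac{r-Q^{1/4}(Q^{-1/4})''}{2\sqrt Q},\quad
\tilde g=\sqrt{\frac sP}\exp\Big[-s\sinh u+\int_u^\infty(P(u')-s\cosh u')\,\d u'\Big].
\]
Then $\Re P>0$, and $\tilde g''/\tilde g=P^2+P^{1/2}(P^{-1/2})''=s^2Q+r-\mathcal E$ with $\mathcal E=\Oh(s^{-2}|Q|^{-1})$. By \eqref{f}, $g/\tilde g\to1$ at $+\infty$, and so
\[
\frac g{\tilde g}(u)=1+\int_u^\infty\frac{1-\exp(-2\int_u^{u'}P)}{2P(u')}\,\mathcal E(u')\,\frac g{\tilde g}(u')\,\d u' .
\]
By iteration, $g/\tilde g-1$ and $(g/\tilde g)'/P$ are $\Oh(s^{-3}\int_0^\infty|Q|^{-3/2}\d u)$, which is the error in \eqref{wkb}. Since $P'(0)=0$, we find $\vv=\int_0^\infty(s\cosh u-P)\,\d u=s\kappa-s^{-1}\int_0^\infty P_1\,\d u$ up to this error.

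It remains to compute the last integral. Over $(0,\infty)$ we have $\int Q^{-1/2}=k$ and $\int Q^{-3/2}=-2k_z$. Integration by parts and $Q''=4Q+2-4z$ give
\[
\int\frac{\sech^2u}{\sqrt Q}=\int\frac{\sinh^2u}{Q^{3/2}}=k+2zk_z,\qquad
-\int Q^{-\frac14}(Q^{-\frac14})''=\frac1{24}\int\frac{Q''}{Q^{3/2}}=\frac{k-(1-2z)k_z}6 .
\]
Thus $\int P_1=\frac k3+\frac{5z-1}{12}k_z$. The second form of $\kappa_1$ follows from \eqref{A2}.
\end{proof}

\subsection{Properties of $\Phi$}
We often omit the argument $s$. Write $\Phi=\Phi_0+R$, where
\begin{equation}\label{split}
\begin{gathered}
\Phi_0(x)=\frac{2s}\pi-\frac{2x}{\pi^2}\ln(4s)+\frac2\pi\arg\Gamma\Big(\frac12+\frac{ix}\pi\Big),\qquad R(x)=s\,r_0\Big(\frac xs\Big)+\frac1s\,r_1\Big(\frac xs\Big),\\
r_0(\kappa)=\nu-\frac2\pi-\frac{2\kappa}{\pi^2}\ln\frac{|\kappa|}{4\pi e},\qquad r_1(\kappa)=\mu-\frac1{12\kappa}.
\end{gathered}
\end{equation}
Let $\rho=-\Phi'$, $\br x=1+|x|$ and $L(x)=\ln(2+|x|/s)$.

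\begin{prop}\label{P4}
The functions $r_0,r_1$ are analytic on $(-\infty,1)$, and $r_0(0)=r_0'(0)=0$. In the half-strip $\Re x\leq(1-\delta)s$, $|\Im x|\leq\frac\pi3$, the function $\Phi$ is analytic, and
\begin{equation}\label{hi}
R''=\frac{r_0''(x/s)}s+\Oh\big((s+|x|)^{-3}\big),\quad R^{(4)}=\Oh\big((s+|x|)^{-3}\big),\quad\rho'=\Oh(\br x^{-1}),\quad\rho''=\Oh(\br x^{-2}).
\end{equation}
For real $x\leq(1-\delta)s$, with $\nu$ and $\sigma$ taken at $\kappa=x/s$,
\begin{align}
\rho(x)&=\frac2{\pi^2}\ln\frac s{\br x}+\Oh(1),&&|x|\leq s,\label{rho1}\\
\Phi(x)&=s\nu+\Oh(|x|^{-1}),\qquad\rho(x)=\frac\sigma\pi+\Oh(x^{-2}),&&|x|\geq1.\label{rho2}
\end{align}
Moreover $c/L\leq\rho\leq C\ln s$, and $\inf_x\br x\rho(x)\to\infty$ as $s\to\infty$.
\end{prop}

\begin{proof}
By \eqref{A1}, $|k(z)/k(z_0)-1|\leq\frac12$ if $z_0>0$ and $|z-z_0|\leq cz_0$. In view of \eqref{A5}, $z(\kappa)$ is therefore analytic in a disc of radius $c\br{\kappa_0}$ about each real $\kappa_0\leq1-\delta$, and $|z|,|k|$ vary there by bounded factors. By \eqref{A2},
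\[
r_0''=\frac1{z(1-z)k^3}-\frac2{\pi^2\kappa}.
\]
By \eqref{A4}, the poles of $r_0''$ and $r_1$ at $0$ cancel, and $r_0,r_0'\to0$ as $\kappa\to0$ from either side. By \eqref{A5}, $r_0''$ and $r_1$ are $\Oh(\br{\kappa_0}^{-1})$ in the discs. Cauchy's estimates and Stirling's formula now give \eqref{hi}--\eqref{rho2}. For the last two assertions, use \eqref{rho1} when $|x|\leq\sqrt s$, and \eqref{rho2}, \eqref{A4}, \eqref{A5} otherwise.
\end{proof}

\subsection{Integration in $s$ with $v$ fixed}
Let $v\leq(1-\delta)s$. By \eqref{der} and \eqref{wkb} there is a unique $\chi>0$ with $\vv(s,\chi)=v$. Put $N^*(s,v)=N(s,\chi)$.

\begin{prop}\label{P5}
There is a constant $m_0\in4\mathbb Z$ such that, uniformly for $v\leq(1-\delta)s$,
\begin{equation}\label{Nstar}
N^*(s,v)=\Phi(s,v)+m_0+\Oh\big(s^{-1}(s+|v|)^{-2}\big).
\end{equation}
\end{prop}

\begin{proof}
For real $z\geq2\epsilon$, the error in \eqref{wkb} is $\Oh(s^{-3}k/z)$. By Cauchy's estimates its derivative is $\Oh(s^{-3}k/z^2)$, and the $j$th derivatives of $k$ and $\kappa_1$ are $\Oh(k/z^j)$. With $\kappa(z)=v/s$, Taylor's formula thus gives
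\[
\frac\chi{s^2}=z+\frac{z_1}{s^2}+\Oh\Big(\frac1{s^4z}\Big),\qquad z_1=-\frac{\kappa_1}{\kappa_z}=2\kappa r_1-\frac12,
\]
and, by \eqref{bracket},
\[
\partial_sN^*=-\frac1{2s\vv_\chi}=\frac1k-\frac1{2s^2}\frac{\d z_1}{\d\kappa}+\Oh\Big(\frac1{s^4z^2k}\Big).
\]
By \eqref{A2} the first two terms add up to $\partial_s\Phi$. By \eqref{A5} the error is $\Oh(s^{-2}(s+|v|)^{-2})$. Integrating from $s$ to $\infty$, we get \eqref{Nstar} with the continuous function
\[
m_0(v)=\lim_{s\to\infty}(N^*-\Phi)=\lim_{s\to\infty}(N^*-\Phi_0).
\]
It suffices to prove that $m_0(v)\in4\mathbb Z$.

Fix $v=\pi\omega$; constants may now depend on $v$. Then $\chi=s^2-4s\omega_s$ with $\omega_s\to\omega$. The function $g=\sqrt p\,f$ satisfies $g''+(s^2+4s\omega_s/p+p^{-2})g=0$. The function
\[
\tilde g=ie^{isx}\Big(\frac{x-1}{x+1}\Big)^{i\omega_s}
\]
satisfies the same equation with $p^{-2}$ replaced by $(4\omega_s^2+4i\omega_sx)p^{-2}$. Put $x=1+i\xi/s$, $\xi\geq1$. In the variable $\xi$ the two potentials differ by $\Oh(\xi^{-2})$, and $|\tilde g|\asymp e^{-\xi}$, uniformly in $s$. The Volterra equation for $g/\tilde g$ has the bounded kernel $\int_\xi^{\xi'}\tilde g(\xi')^2\tilde g(t)^{-2}\d t$, $\xi'\geq\xi$. Hence $g=\tilde g\,(1+\Oh(\xi^{-1}))$ uniformly in $s$.

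Let $C_s=\sqrt s\,e^{is+i\pi/4-\pi\omega/2}(4s)^{-i\omega}$. As $s\to\infty$, \eqref{ode} turns into $(\xi f_\xi)_\xi=(\xi-2i\omega)f$. The solutions $f/C_s$ are locally bounded on $\xi\geq1$, and each limit point is $e^{-\xi}(2\xi)^{-1/2+i\omega}(1+\Oh(\xi^{-1}))$. Therefore
\[
f/C_s\to e^{-\xi}\,U(\tfrac12-i\omega,1,2\xi)
\]
locally in $C^1$, where $U$ is Kummer's function \cite[\S13.2]{NIST}. Likewise, $\phi$ converges to the solution of the limit equation which is regular and equal to $1$ at $\xi=0$. We evaluate $W[\phi,f]$ at $\xi=2$, pass to the limit, and use $U(a,1,\xi)\sim-\ln\xi/\Gamma(a)$ as $\xi\to0$. This gives $\alpha/C_s\to-1/\Gamma(\frac12-i\omega)$. Thus
\[
\arg S\equiv s-\tfrac{3\pi}4-\omega\ln(4s)+\arg\Gamma(\tfrac12+i\omega)+o(1)\pmod{2\pi},
\]
which says that $N^*\equiv\Phi_0+o(1)\pmod4$.
\end{proof}

\subsection{Expansion on the real axis}
For $0\leq z<1$ there are no turning points on $[1,\infty)$, and this gives a regular expansion of $N$.

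\begin{prop}\label{P6}
We have $m_0=0$. There is a function $\nu_1$, analytic on $[0,1)$, such that
\begin{equation}\label{Nz}
N(s,s^2z)=s\nu(z)+s^{-1}\nu_1(z)+\Oh(s^{-3}),\qquad0\leq z\leq1-\epsilon,
\end{equation}
and the $z$-derivative of the error is also $\Oh(s^{-3})$.
\end{prop}

\begin{proof}
Let $\Pi=(x^2-1)(x^2-z)$. Then $\mathcal Lh=\mathcal L_0h+4s^2\sqrt\Pi(\sqrt\Pi\,h)'$ with $\mathcal L_0h=(p(ph')')'$. Put $\mathcal Ig=\Pi^{-1/2}\int_1^xg\,\Pi^{-1/2}$. Both $\mathcal I$ and $\mathcal L_0$ preserve the class of functions of $(x,z)$ analytic near $[1,\infty]\times[0,1)$, with $1/x$ as the coordinate at infinity. Set
\[
g_1=-\tfrac14\mathcal L_0\mathcal I1,\qquad g_2=-\tfrac14\mathcal L_0\mathcal Ig_1,\qquad h=-\tfrac1{2s^2}\mathcal I(1+s^{-2}g_1).
\]
Then $-\frac12\mathcal Lh=1-s^{-4}g_2$, and $g_2$ is bounded on $[1,\infty]\times[0,1-\epsilon]$. Also $h=h_2x^{-2}+\Oh(x^{-3})$ with $h_2=-\frac1{2s^2}\int_1^\infty(1+s^{-2}g_1)\Pi^{-1/2}\d x$. By \eqref{T} and \eqref{phi},
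\[
\int_1^\infty(1-s^{-4}g_2)\phi^2\,\d x=\lim_{x\to\infty}W[\phi,T_h\phi]=-4h_2|\alpha|^2=-\frac{2s}\pi h_2|S|^2 .
\]
By \eqref{der}, the left side is $|S|^2N_\chi(1+\Oh(s^{-4}))$. Since $\int_1^\infty\Pi^{-1/2}\d x=K=\pi\nu_z$, we obtain
\[
\partial_zN(s,s^2z)=s\nu_z+\frac1{\pi s}\int_1^\infty g_1\Pi^{-1/2}\,\d x+\Oh(s^{-3}).
\]
Next, by Stirling's formula,
\begin{equation}\label{bulk}
\Phi=s\nu+s^{-1}\mu+\Oh(s^{-3})\quad\text{for $v/s$ in a compact subset of }(0,1).
\end{equation}
So \eqref{wkb} and \eqref{Nstar} give $N(s,\frac12s^2)=s\nu(\frac12)+m_0+\mathrm{const}\cdot s^{-1}+\Oh(s^{-3})$. Integrating from $z=\frac12$, we get \eqref{Nz} with the extra term $m_0$. In particular $N(s,0)=m_0+\Oh(s^{-1})$, and \eqref{quant} forces $m_0=0$.
\end{proof}

Theorem \ref{T3}(i) now follows from \eqref{quant} and \eqref{Nstar}.

\subsection{Integration in $s$ with $n$ fixed}
Let $y=m/s\leq y_\delta$. By \eqref{quant} and \eqref{Nz}, $\chi_n/s^2=\hat z(y)+s^{-2}Z(y)+\Oh(s^{-4})$, where $Z=-(\nu_1/\nu_z)\circ\hat z$ is analytic on $[0,\frac2\pi)$. By \eqref{bracket} and Proposition \ref{P6},
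\[
\frac{\d v_n}{\d s}=\frac1{2sN_\chi}=\frac12\hat z'(y)+\frac{Z'(y)}{2s^2}+\Oh(s^{-4}).
\]
We integrate to $s=\infty$, using $\hat\kappa-y\hat\kappa'=\frac12\hat z'$. The result, uniformly in $n$, is
\[
v_n=s\hat\kappa(y)+c_n+s^{-1}\tilde r(y)+\Oh(s^{-3}),\qquad\tilde r(y)=\frac{Z(0)-Z(y)}{2y},
\]
with $c_n$ independent of $s$. For fixed $n$, \eqref{A6} gives $2s\hat\kappa(y)=2s+m\ln\frac m{8s}-m+o(1)$. Comparison with \eqref{Fuchs} shows that $c_n$ is the logarithmic term in \eqref{vn}. In particular $c_n=-\frac1{48m}+\Oh(m^{-3})$.

Finally, fix $y\in(0,\frac2\pi)$ and let $n\to\infty$ with $s=m/y$. Part (i), \eqref{bulk} and $\nu_\kappa=-\sigma/\pi$ give $v_n=s\hat\kappa+\pi\hat\mu/(s\hat\sigma)+\Oh(s^{-3})$. Hence $\tilde r=r_2$, and Theorem \ref{T3} is proved.

\section{Proof of Theorem \ref{T1} for $\kappa\in(-\infty,\frac12]$}\label{S4}

We apply Section \ref{S3} with $\delta=\frac14$. Put $x_0=\frac34s$ and $H(x)=\tanh(x-v)-\tanh x$. By \eqref{prod},
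\[
\ln D=\int_{\mathbb R}H(x)\,\#\{n:v_n>x\}\,\d x .
\]
The part $x>x_0$ is $\Oh(se^{-s/2})$. For almost all $x\leq x_0$, the counting function equals $\lfloor N^*(s,x)+\frac12\rfloor$ by \eqref{quant}. On a unit interval $\rho$ varies by a bounded factor, by Proposition \ref{P4}. So by \eqref{Nstar}, this integer differs from $\lfloor\Phi(x)+\frac12\rfloor$ by at most one, and only on a subset of measure $\Oh(L(x)s^{-1}(s+|x|)^{-2})$. Summing over the unit intervals gives
\begin{equation}\label{I12}
\ln D=I_1+I_2+\Oh(s^{-2}),\qquad I_1=\int_{-\infty}^{x_0}H\Phi\,\d x,\quad I_2=\int_{-\infty}^{x_0}H\big(\lfloor\Phi+\tfrac12\rfloor-\Phi\big)\,\d x .
\end{equation}

\subsection{The smooth part}
We have $I_1=0$ at $v=0$, and $\partial_vI_1=-\int_{-\infty}^{x_0}\sech^2(x-v)\Phi(x)\,\d x$. If $g$ is analytic and of polynomial growth in $|\Im x|\leq\frac\pi2$, the residue theorem applied to $g(x)/\sinh^2(x-v)$ gives
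\[
\int_{\mathbb R}\sech^2(x-v)\big[g(x+\tfrac{i\pi}2)-g(x-\tfrac{i\pi}2)\big]\d x=2\pi i\,g'(v).
\]
For $g=\ln b$ the bracket equals $-2i\arg\Gamma(\frac12+\frac{ix}\pi)$, because $G(1+w)=\Gamma(w)G(w)$. This evaluates the contribution of $\Phi_0$. For $R$ we use the cubic Taylor polynomial at $v$, the bounds \eqref{hi}, and $\int_{\mathbb R}x^2\sech^2x\,\d x=\frac{\pi^2}6$. The tails beyond $x_0$ are negligible, since $x_0-v\geq c(s+|v|)$. Thus
\[
\partial_vI_1=-\frac{4s}\pi+\frac{4v}{\pi^2}\ln(4s)+2(\ln b)'(v)-2R(v)-\frac{\pi^2}{12s}r_0''\Big(\frac vs\Big)+\Oh\big((s+|v|)^{-3}\big).
\]
By \eqref{A2}--\eqref{A4},
\begin{gather*}
-2\int_0^\kappa r_0=-\frac{1-z}2-\kappa\nu+\frac{4\kappa}\pi+\frac{\kappa^2}{\pi^2}\Big(2\ln\frac{|\kappa|}{4\pi}-3\Big),\\
-2\int_0^\kappa r_1=-\frac{\ln z}{24}+\frac16\ln\frac{4\kappa}{\pi(1-z)},\qquad-\frac{\pi^2}{12}r_0'=\frac{\pi\sigma}{12}+\frac16\ln\frac{|\kappa|}{4\pi}.
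\end{gather*}
Integrating from $0$ to $v$ and using \eqref{A7}, with $\eta$ the Dedekind function, we obtain
\begin{equation}\label{I1}
I_1=-\frac{s^2}2(1-z)-vs\nu+A(v)+\ln B+\ln\eta(i\sigma)+\frac{\pi\sigma}{12}+\Oh(s^{-2}).
\end{equation}

\subsection{The oscillatory part}
Let $E=e^{2\pi i\Phi}$. The Fourier series of the sawtooth function converges boundedly, so
\begin{equation}\label{I2a}
I_2=\Im\sum_{j\geq1}\frac{(-1)^j}{\pi j}\int_{-\infty}^{x_0}HE^j\,\d x .
\end{equation}
Introduce the weight $\varpi(x)=L(x)^4\min\{1,(\br x/s)^{4/3}\}$, which satisfies
\begin{equation}\label{wt}
\sup_{x}\frac{\varpi(x)}{\br x}+\int_{\mathbb R}\frac{\varpi(x)}{\br x^2}\,\d x\leq\frac Cs .
\end{equation}
For real $x\leq x_0$ and $0\leq t\leq\frac\pi3$, Proposition \ref{P4} gives $\rho(x-it)=\rho(x)+\Oh(\br x^{-1})=\rho(x)(1+o(1))$. With \eqref{rho1} it follows that
\begin{equation}\label{Eb}
|E(x-it)|\leq e^{-t\rho(x)},\qquad|E(x-\tfrac{i\pi}3)|\leq Ce^{-\frac{2\pi^2}3\rho(x)}\leq C\varpi(x)L(x)^{-4}.
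\end{equation}
We move the contour to $\ell=(-\infty,x_0]-\frac{i\pi}3$ and integrate by parts, using $(E^j)'=-2\pi ij\rho E^j$. The vertical segment at $x_0$ and the boundary terms are $\Oh(e^{-s/2}/j)$. Hence
\[
\int_{-\infty}^{x_0}HE^j\,\d x=\frac1{2\pi ij}\int_\ell\frac{H'}\rho E^j\,\d x+\frac1{4\pi^2j^2}\int_\ell\Big(\frac{H\rho'}{\rho^3}\Big)'E^j\,\d x+\Oh\Big(\frac{e^{-s/2}}j\Big).
\]
By \eqref{hi} and \eqref{Eb}, the second integrand is $\Oh\big(\varpi(x)(|H'|\br x^{-1}+\br x^{-2})\big)$. By \eqref{wt}, these terms contribute $\Oh(s^{-1})$ to \eqref{I2a}.

In the first integral, $H'=\sech^2(x-v)-\sech^2x$. For $x_1\in\{v,0\}$ let
\[
E_1(x)=\exp\big(2\pi i[\Phi(x_1)-\rho(x_1)(x-x_1)]\big),\qquad M=\max\{|E|,|E_1|\}.
\]
On $\ell$, the exponents of $E$ and $E_1$ differ by $\Oh(\br{x-x_1}^3/\br{x_1})$, and so do $\rho(x)$ and $\rho(x_1)$. The functions $\br x,L,\varpi$ change between $x_1$ and $x$ by at most a factor $C\br{x-x_1}^C$. Using \eqref{Eb}, \eqref{wt} and $\rho\geq c/L$, we find
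\[
\sum_{j\geq1}\frac1{j^2}\bigg|\frac{E^j}\rho-\frac{E_1^j}{\rho(x_1)}\bigg|\leq C\br{x-x_1}^C\frac{L(x_1)^2}{\br{x_1}}\frac M{1-M}\leq\frac Cs\br{x-x_1}^C .
\]
So in the term containing $\sech^2(x-x_1)$ we may replace $E^j/\rho$ by $E_1^j/\rho(x_1)$, at a total cost $\Oh(s^{-1})$. We then extend $\ell$ to a full line, at an exponentially small cost, and use $\int_{\mathbb R}e^{-iax}\sech^2x\,\d x=\pi a/\sinh\frac{\pi a}2$. The result is
\[
I_2=\Theta\big(\Phi(v),\rho(v)\big)-\Theta\big(\Phi(0),\rho(0)\big)+\Oh(s^{-1}),\qquad\Theta(u,\rho)=\sum_{j\geq1}\frac{(-1)^{j-1}\cos2\pi ju}{j\sinh(\pi^2j\rho)}.
\]
Both $\Theta$ and its gradient are $\Oh(e^{-\pi^2\rho}(1+\rho^{-1})^2)$. By \eqref{rho1}, the second term is $\Oh(s^{-2})$. If $|v|\leq1$, the first term and $\Theta(s\nu,\sigma/\pi)$ are also $\Oh(s^{-2})$. If $|v|\geq1$, they differ by $\Oh(\varpi(v)/|v|)=\Oh(s^{-1})$, by \eqref{rho2}. Taking logarithms in the product formula for $\theta_3$, we conclude that
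\begin{equation}\label{I2}
I_2=\Theta\Big(s\nu,\frac\sigma\pi\Big)+\Oh(s^{-1})=\ln\theta_3(s\nu|i\sigma)-\ln\eta(i\sigma)-\frac{\pi\sigma}{12}+\Oh(s^{-1}).
\end{equation}
Equations \eqref{I12}, \eqref{I1} and \eqref{I2} prove \eqref{main} with $J=\Oh(s^{-1})$, uniformly for $v\leq s/2$.

\section{The region $v\geq\delta s$ and the error term $J(s,v)$}\label{S5}

\subsection{Proof of Theorem \ref{T2}}
In terms of the analytic functions $\qq$ and $\Omega$ of \eqref{A6}, formula \eqref{vn} reads
\begin{equation}\label{vn2}
2v_j=\ln\frac{j!}{\sqrt{2\pi}}-\big(j+\tfrac12\big)\ln s+s\,\Omega\Big(\frac{j+1/2}s\Big)+\frac2s\,r_2\Big(\frac{j+1/2}s\Big)+\Oh(s^{-3}).
\end{equation}
Choose $\epsilon>0$ so that $y_\delta+2\epsilon<\frac2\pi$ and $\qq$ is analytic with $|\qq|\leq q_*<1$ on $[-\epsilon,y_\delta+\epsilon]$. Put $\varrho_l=e^{2(v_l-v_{l-1})}$. Then
\begin{equation}\label{ratio}
\varrho_l=\qq(l/s)\big(1+\Oh(s^{-2})\big)\quad\text{for }1\leq l\leq(y_\delta+\epsilon)s,\qquad\varrho_l\leq e^{-c/\ln s}\quad\text{for all }l\geq1 .
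\end{equation}
The first statement follows from \eqref{vn2}. For larger $l$, the second follows from Theorem \ref{T3}(i) and $\rho\leq C\ln s$.

By \eqref{prod}, $p_n/p_0$ is the $n$th elementary symmetric function of the numbers $e^{2v_j}$, as was used in \cite{BTW}. We encode an $n$-element set of indices as $\{n-i+Y_i\}_{i=1}^n$, where $Y$ is a Young diagram with at most $n$ rows. Then
\begin{equation}\label{young}
\frac{p_n}{p_0}=\Sigma_n\prod_{j<n}e^{2v_j},\qquad\Sigma_n=\sum_Y\prod_{(i,j)\in Y}\varrho_{n+j-i}.
\end{equation}

Let $0<y=n/s\leq y_\delta$. There are at most $e^{3\sqrt M}$ diagrams with $M$ boxes. So by \eqref{ratio}, those with $M>\epsilon s$ contribute $\Oh(s^{-2})$ to $\Sigma_n$. For $M\leq\epsilon s$, the term of $Y$ equals $1+\Oh(Ms^{-2})$ times
\[
\prod_{(i,j)\in Y}\qq\Big(y+\frac{j-i}s\Big)=\qq(y)^M+\frac{\qq(y)^{M-1}\qq'(y)}s\sum_{(i,j)\in Y}(j-i)+\Oh\big(M^4q_*^Ms^{-2}\big).
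\]
The left side vanishes if $Y$ has more than $n$ rows, since it then contains the factor $\qq(0)=0$. We may therefore sum over all diagrams with $M\leq\epsilon s$. The terms of order $s^{-1}$ cancel between $Y$ and its transpose. Thus, by \eqref{A7},
\[
\Sigma_n=\prod_{j\geq1}\frac1{1-\qq^j}+\Oh(s^{-2})=\Big(\frac\qq{\hat z}\Big)^{\frac1{24}}\Big(\frac\pi{4\hat K}\Big)^{\frac12}\Big(\frac{16}{1-\hat z}\Big)^{\frac16}\big(1+\Oh(s^{-2})\big).
\]

Next, the midpoint Euler--Maclaurin formula applied to \eqref{vn2} gives
\[
\sum_{j<n}2v_j=\ln\frac{G(n+1)}{(2\pi)^{n/2}}-\frac{n^2}2\ln s+s^2\int_0^y\Omega-\frac1{24}\ln\frac{8\qq}y+2\int_0^yr_2+\Oh(s^{-2}).
\]
By \eqref{A3},
\[
\int_0^y\Omega=\frac{\hat z}2+y\hat\kappa-\frac{y^2}2\ln y+\frac34y^2,\qquad2\int_0^yr_2=\frac1{24}\ln\frac{2y}{\hat z}-\frac16\ln(1-\hat z).
\]
Substitution into \eqref{young} gives \eqref{T2a}.

By \eqref{prod}, $p_ne^{-2nv}/D$ is the law of a sum of independent Bernoulli variables with means $(1+e^{2(v-v_j)})^{-1}$, $j\geq0$. Let $n_1=\lfloor y_\delta s\rfloor$. The sum exceeds $n_1$ with probability at most $\sum_{j\geq n_1}e^{2(v_j-v)}$. Now $\hat\kappa$ is strictly convex on $[0,\frac2\pi]$ by \eqref{A6}, so $\hat\kappa(y_\delta)<\delta$. Hence $v_{n_1}-v\leq-cs$ for $v\geq\delta s$, and by \eqref{ratio} this probability is $\Oh(e^{-cs})$. This proves \eqref{T2b}.

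\subsection{Theorem \ref{T1} for $\kappa\in[\delta,1)$}
Assume that $n_*=s\nu$ is larger than a suitable constant. By the expansion of the Barnes function \cite[\S5.17]{NIST}, for $n\geq1$ and $y=n/s\leq y_\delta$,
\[
\mathcal P_ne^{-2nv}=e^{\zeta'(-1)}s^{-\frac1{12}}\mathcal A(y)\,e^{s^2\Psi(y)}\big(1+\Oh(n^{-2})\big),
\]
where
\[
\mathcal A(y)=\Big(\frac2{\hat z}\Big)^{\frac1{12}}(1-\hat z)^{-\frac13}\Big(\frac\pi{2\hat K}\Big)^{\frac12},\qquad\Psi(y)=\frac{\hat z}2+y\hat\kappa-\frac{2v}sy .
\]
We have $\Psi'=2(\hat\kappa-v/s)$ and $\Psi''=\ln\qq<0$. So $\Psi$ is concave and has its maximum at $y=\nu\leq y_\delta-c$, with $\Psi(\nu)=\frac z2-\kappa\nu$ and $\Psi''(\nu)=-2\pi/\sigma\leq-c$. Both $\Psi'''$ and $(\ln\mathcal A)'$ are $\Oh(1/y)$.

Put $d=n-n_*$ and $d_0=n_*^{1/3}$. For $|d|\leq d_0$, Taylor's formula gives
\begin{equation}\label{gauss}
\mathcal P_ne^{-2nv}=e^{\zeta'(-1)}s^{-\frac1{12}}\mathcal A(\nu)\,e^{s^2\Psi(\nu)}\cdot e^{-\pi d^2/\sigma}\Big(1+\Oh\Big(\frac{1+|d|^3}{n_*}\Big)\Big).
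\end{equation}
For $|d|>d_0$, including $n=0$, concavity shows that the part after the dot is to be replaced by $\Oh(n_*^{1/12}e^{-\pi d_0|d|/(2\sigma)})$. By Poisson summation,
\[
\sum_{n\in\mathbb Z}e^{-\pi d^2/\sigma}=\sqrt\sigma\,\theta_3(s\nu|i\sigma)\geq e^{-\pi/(4\sigma)}.
\]
Since $\sigma\leq C$, the normalized Gaussian weights have bounded moments. The terms with $|d|>d_0$, in either sum, have relative size $\Oh(e^{-cd_0^2})$. So \eqref{T2b} gives
\[
D=p_0(s)\,e^{\zeta'(-1)}s^{-\frac1{12}}\mathcal A(\nu)\sqrt\sigma\;\theta_3(s\nu|i\sigma)\,e^{\frac12s^2z-vs\nu}\big(1+\Oh(n_*^{-1})\big).
\]
We insert \eqref{DW} and note that
\[
2^{\frac1{12}}s^{-\frac13}\mathcal A(\nu)\sqrt\sigma=\Big(\frac\pi v\Big)^{\frac13}B,\qquad A(v)=4\zeta'(-1)+\frac13\ln\frac\pi v+\Oh(v^{-2}).
\]
This yields \eqref{main} with $J=\Oh(1/n_*)$. Taking $\delta=\frac12$ and recalling Section \ref{S4}, we obtain \eqref{B}.

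\subsection{Optimality of the error term}
Let $\kappa$ lie in a compact subinterval of $(0,1)$. Keeping one more term in \eqref{gauss}, we get
\[
J(s,v)=J_0(s)+\frac1s\,\mathbb E\Big[\frac16\Psi'''(\nu)\,d^3+(\ln\mathcal A)'(\nu)\,d\Big]+\Oh(s^{-2}).
\]
Here $J_0$ comes from the error in \eqref{DW} and does not depend on $v$, and $\mathbb E$ is the average over $d\in\mathbb Z-n_*$ with weights $e^{-\pi d^2/\sigma}$. For frozen $\nu$ and $\sigma$, this average is an odd $1$-periodic function of $n_*$. Multiplied by $\theta_3(n_*|i\sigma)$, it has Fourier coefficients $e^{-\pi\sigma j^2}$ times a polynomial in $j$. That polynomial has degree three, because $\Psi'''=\qq'/\qq>0$. So the average is not identically zero and, being odd, not constant. A bounded change of $v$ moves $n_*$ through a full period, while $\nu$ and $\sigma$ change by $\Oh(s^{-1})$. Hence $J$ oscillates by at least $c/s$. The proof of Theorem \ref{T1} is complete.

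\begin{rem}
Neither Section \ref{S4} nor Theorem \ref{T2} uses \eqref{DW}. Comparing the two at $v=s/2$ therefore gives another proof of \eqref{DW}, including the constant.
\end{rem}

\appendix
\section{Some identities for elliptic integrals}\label{app}

The formulae below follow from standard properties of the complete elliptic integrals $\mathbf K,\mathbf E$ and of theta functions \cite[Chs.~19, 20, 23]{NIST}. First,
\begin{equation}\label{A1}
k(z)=\int_0^\infty\frac{\d t}{\sqrt{(t^2+1)(t^2+z)}},\qquad k(z)=\frac{k(1/z)}{\sqrt z},\qquad K(z)=\frac{K(1/z)}{\sqrt z}.
\end{equation}
For $z<1$ we have $K=\mathbf K(\sqrt z)$, $k=\mathbf K(\sqrt{1-z})$, $\kappa=\mathbf E(\sqrt{1-z})-zk$ and $\nu=\frac2\pi(\mathbf E(\sqrt z)-(1-z)K)$. For $z>1$ we have $\nu=\frac2\pi\sqrt z\,\mathbf E(z^{-1/2})$. On each side of $z=1$, both $\kappa$ and $\nu$ solve $4z(1-z)g_{zz}=g$. Their Wronskian gives Legendre's relation $\frac2\pi\kappa K+\nu k=1$. Consequently,
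\begin{gather}
k_z=-\frac\kappa{2z(1-z)},\qquad\nu_\kappa=-\frac\sigma\pi,\qquad\nu-\kappa\nu_\kappa=\frac1k=-\frac{z_\kappa}2,\qquad\nu_{\kappa\kappa}=\frac1{z(1-z)k^3},\label{A2}\\
\hat\kappa-y\hat\kappa'=\frac{\hat z'}2,\qquad2\mu\,\d\kappa=-\frac{2\pi\mu}\sigma\,\d\nu=\d\Big(\frac1{24}\ln z+\frac16\ln|1-z|\Big).\label{A3}
\end{gather}
As $z\to1$ from either side,
\begin{equation}\label{A4}
k\to\frac\pi2,\qquad\kappa\sim\frac\pi4(1-z),\qquad\sigma=\frac2\pi\ln\frac{4\pi}{|\kappa|}+o(1).
\end{equation}
For $z\geq\epsilon$,
\begin{equation}\label{A5}
k\asymp\frac{\ln(2+z)}{\sqrt z},\qquad1+|\kappa|\asymp zk,\qquad\sigma\geq\frac c{\ln(2+z)},
\end{equation}
and $\sigma$ is bounded outside any neighborhood of $z=1$.

As $z\to0$ we have $\nu\sim z/2$. The nome $e^{-\pi k/K}=z/16+\Oh(z^2)$ is analytic on $[0,1)$ and has positive derivative. Hence
\begin{equation}\label{A6}
\qq(y)=e^{-2\pi/\hat\sigma}=e^{2\hat\kappa'(y)},\qquad\Omega(y)=2\hat\kappa(y)-y\ln y+y
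\end{equation}
are analytic on $[0,\frac2\pi)$. They satisfy $\qq(0)=0$, $\qq'>0$, $\qq<1$, $\Omega'=\ln(\qq/y)$, $\Omega(0)=2$ and $\Omega'(0)=-\ln8$.

Finally, $\eta(i\sigma)=e^{-\pi\sigma/12}\prod_{j\geq1}(1-e^{-2\pi\sigma j})$ satisfies
\begin{equation}\label{A7}
\eta(i\sigma)=\Big(\frac{2k}\pi\Big)^{\frac12}z^{\frac1{24}}\Big(\frac{|1-z|}{16}\Big)^{\frac16},\qquad\eta(i/\sigma)=\sqrt\sigma\,\eta(i\sigma).
\end{equation}
For $z<1$, the first formula follows from the identities $2\eta(\tau)^3=\theta_2\theta_3\theta_4$ and $2\eta(2\tau)^2=\theta_2\,\eta(\tau)$ for the theta constants at $\tau=i\sigma/2$. There $\theta_3^2=2k/\pi$, $\theta_2^4=(1-z)\theta_3^4$ and $\theta_4^4=z\theta_3^4$. For $z>1$, note that by \eqref{A1} both sides are invariant under $z\mapsto1/z$.

\end{document}
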